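# Exact branch count, broken parity and decay of polarons in a one-dimensional Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all stationary states of the Gross–Pitaevskii equation for a static square-well impurity in a one-dimensional Bose gas, at every depth and every ratio $\epsilon$ of range to coherence length. Each node number carries at most two symmetric states and one mirror pair of broken parity. The symmetric state is unique at all depths if and only if $\epsilon\le4\sqrt2/3$. For an arbitrary even short-ranged potential, we prove a lower bound on the number of states and obtain the polaron energy across unitarity to first order in the range. We show that the parity-broken pair appears generically next to a resonance. We also derive the instability rate of the excited polarons, which is proportional to the square of the contact.

*Introduction–* An impurity in a Bose gas reshapes the condensate around it, and the resulting polaron is a basic example of a strongly dressed quasiparticle [1]. In one dimension the Gross–Pitaevskii equation (GPe) captures this distortion, and it can be solved in closed form for a contact potential [2–4]. A potential of finite range may hold several bound states. The GPe then has further solutions, as is also known in three dimensions [5,6].

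Yegovtsev, Yoğurt, Eiles and Gurarie [7] recently connected these excited solutions to repulsive polarons and dark solitons. They matched even and odd solutions numerically for a square well with $\epsilon=0.1$, and found $\nu+2$ branches when the well has $\nu$ bound states. Near unitarity they described the energies by the zero-range theory. This leaves open whether the list is complete, how it depends on the range and shape of the potential, and whether the excited states are stable.

Several of our tools have precedents. De Nova [8] constructed symmetric and asymmetric solutions for a condensate flowing across a square well, and our asymmetric square-well states are zero-current counterparts of his. Labeling solutions by the first integral inside an inhomogeneity follows Refs. [9,10], and studying periods through a Picard–Fuchs equation follows Ref. [11]. The negative-energy mode of a repulsive polaron was discussed in three dimensions in Ref. [6]. Such modes are known to become unstable when coupled to a continuum [12], for instance for a dark soliton in a weak potential [13].

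In this Letter we address the three questions within the GPe. Our main result is Eq. (13), the exact number of square-well states at all parameters. It shows that the count $\nu+2$ fails next to every unitary point at nonzero depth, and it gives the sharp range beyond which branches fold. For arbitrary even potentials we obtain the range correction to the energy, Eq. (16), the parity-broken states, Eq. (17), and the instability rate, Eq. (20).

*Theory–* Let the bosons have mass $m$, density $n_0$, chemical potential $\mu$ and coherence length $\xi=(2m\mu)^{-1/2}$, with $\hbar=1$. We measure lengths in units of the impurity range $r_c$ and time in units of $2mr_c^2$, and set $\epsilon=r_c/\xi$ and $\kappa=\epsilon/\sqrt2$. The GPe is

$$i\partial_t\phi=-\phi''+\mathcal U(y)\phi+\epsilon^2(|\phi|^2-1)\phi, \tag{1}$$

where $\mathcal U$ is real, bounded, even, and zero for $|y|>1$. A *state* is a stationary solution with $\phi'$ and $1-|\phi|^2$ square integrable, counted up to a constant phase. It is *symmetric* if it is even or odd.

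The current of a state is constant and square integrable, so it vanishes. Thus $\mathrm{Re}\,\phi$ and $\mathrm{Im}\,\phi$ solve the same linear equation with zero Wronskian. We may therefore take $\phi$ real, with $\phi(+\infty)=1$.

Outside the potential, $\phi'^2-\kappa^2(1-\phi^2)^2$ is constant and hence zero. This gives

$$\phi'=\kappa(1-\phi^2)\quad(y\ge1),\qquad u\equiv\phi(1)>-1. \tag{2}$$

The tail contains one node if $u<0$ and none if $u>0$. The left tail is $\phi(-\infty)=\pm1$ times the mirror image of such a solution, with its own edge value $u_L>-1$.

In units of $E_0=n_0/(\sqrt2m\xi)$, the energy relative to the uniform gas is $\frac\kappa2\int(1-\phi^4)dy$ [7]. Integrating the tails with Eq. (2),

$$\frac{E}{E_0}=t(u)+t(u_L)+\frac\kappa2\int_{-1}^1(1-\phi^4)\,dy,\qquad t(u)=\frac23-\frac u2-\frac{u^3}6. \tag{3}$$

*Contact impurity potential–* We first recall the zero-range result [2–4,7]. For scattering length $a$, put $\eta=1/(\kappa a)$. The condition $\phi'(0^+)=-\phi(0)/a$ becomes $u^2-1=\eta u$, so

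$$u_\pm=\frac\eta2\pm\sqrt{1+\frac{\eta^2}4},\qquad \frac{E^{(0)}_\pm}{E_0}=\frac43-\eta-\frac{\eta^3}6\mp\frac43\Big(1+\frac{\eta^2}4\Big)^{3/2}. \tag{4}$$

The root $u_+$ is the polaron. The root $u_-$ is a soliton pair and requires $\eta>0$. The universal expansions of Ref. [7] describe Eq. (4) at small and large $\eta$. Since $dE_\pm^{(0)}/d\eta=-E_0u_\pm^2$, the quantity $u_\pm^2$ measures the contact.

*Square well impurity potential–* Let $\mathcal U=-g^2$ for $|y|<1$, with $g>0$. This well has $\nu=\lceil2g/\pi\rceil$ bound states. Put $z=\kappa y$, $q=g/\kappa$ and $s=2+q^2$. The well then occupies $|z|<\kappa$, and inside it $\phi_{zz}=2\phi^3-s\phi$.

Matching the first integral to Eq. (2) at the right edge gives, with $v=|u|$,

$$\phi_z^2=P\equiv\phi^4-s\phi^2+C,\qquad C=1+q^2v^2. \tag{5}$$

The left edge gives the same equation with $v=|u_L|$. Therefore $u_L=\pm u$.

The discriminant $\Delta=s^2-4C=q^2(q^2+4-4v^2)$ is positive for $v<v_m=\sqrt{1+q^2/4}$. If $u\ge v_m$, then $P$ has no simple zero and $\phi$ decreases strictly across the well. This contradicts $|\phi(-\kappa)|=u$, so $v<v_m$.

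We can thus write $P=(A^2-\phi^2)(B^2-\phi^2)$ with $0<A<B$. Since $P(u)\ge0$ and $u^2<s/2$, the interior solution lies on the periodic orbit $|\phi|\le A$. Define

$$Q(v)=\int_0^A\frac{d\phi}{\sqrt P},\qquad \theta(v)=\mathrm{sgn}(v-1)\int_v^A\frac{d\phi}{\sqrt P}. \tag{6}$$

Here $Q$ is the quarter period. The quantity $\theta$ is the signed distance from the maximum $A$ to the point $(\phi,\phi_z)=(v,1-v^2)$. The two signs in $u_L=\pm u$ give two kinds of state.

If $u_L=u$, the data at the two edges are mirror images up to sign, so the state is symmetric. Its center must lie a whole number of quarter periods from an extremum. Counting the nodes in the well and in the tails, a symmetric state with $n$ nodes corresponds exactly to a root of $\mathcal N(u)=n$, where

$$\mathcal N(u)=\begin{cases}[\kappa-\theta(u)]/Q(u), & 0\le u<v_m,\\[2pt] 2+[\kappa+\theta(|u|)]/Q(|u|), & -1<u\le0.\end{cases} \tag{7}$$

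This function is continuous because $\theta(0)=-Q(0)$.

If $u_L=-u\ne0$, then $v<1$ and the data $(\phi,\phi_z)$ at the two edges agree up to an overall sign. The well must then hold a whole number of half periods:

$$\kappa=kQ(v),\qquad k=1,2,\dots,\qquad 0<v<1. \tag{8}$$

Each root gives a mirror pair $u=\pm v$ of parity-broken states. They have $k$ nodes in the well and one outside.

To count the roots we need the shapes of $Q$ and $\theta$. Direct differentiation verifies the identity

$$\partial_C\big(C\Delta\,\partial_CP^{-1/2}\big)-\tfrac34P^{-1/2}=\partial_\phi\big(RP^{-3/2}\big),\qquad R=\tfrac\phi4\,(3\phi^4-4s\phi^2+s^2+C).$$

Integrating along a contour around $[-A,A]$ gives $\partial_C(C\Delta\,\partial_CQ)=\frac34Q$. As $Q$ is regular at $C=0$,

$$C\Delta\,\partial_CQ=\tfrac34\int_0^CQ\,dC,\qquad\text{and hence}\qquad 0<\Delta\,\partial_CQ<\tfrac34Q. \tag{9}$$

For $0<v<1$ we also integrate the identity from $0$ to $v$, noting that $\int_0^vP^{-1/2}d\phi=Q+\theta$. Let primes on functions of $v$ denote $d/dv$, and put $w=1-v^2$ and $p=C(q^2+4w)/v$. Then

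$$(pQ')'=3q^2vQ,\qquad (p\theta')'=3q^2v\theta+h. \tag{10}$$

The source term $h$ collects the contributions of the moving endpoint, where $P=w^2$:

$$h=\frac{q^2v\,[4R(v)-p]}{w^3}+\Big(\frac pw\Big)'=q^2-\frac{q^2+4}{v^2}<0.$$

The second equality uses $v[4R(v)-p]=(1+q^2)(w^2-2w)-3w^3$. The negative sign of $h$ yields the two properties we need.

**(A)** *Both $Q$ and $\theta$ have positive derivative on $(0,v_m)$, and $\theta\to\infty$ as $v\to v_m$.*

For $Q$ this is Eq. (9). For $\theta$, first take $u=v\ge1$. Continue $\phi$ inward from the edge and set $\zeta=\partial\phi/\partial u$. The Wronskian $\phi\zeta_z-\phi_z\zeta$ equals $-(1+u^2)$ at the edge, and its $z$ derivative is $4\phi^3\zeta$. Moving inward to the maximum of $\phi$, the Wronskian therefore stays negative and $\zeta$ stays positive.

At the maximum, $\zeta_z<0$ and $\phi_{zz}<0$. Differentiating $\phi_z(\kappa-\theta)=0$ with respect to $u$ gives $\theta'=\zeta_z/\phi_{zz}>0$. The implicit function theorem also shows that $\theta$ is smooth at $v=1$, with $\theta'(1)=2/q^2$.

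For $v<1$ we have $\theta<0$ and $h<0$. By Eq. (10), $p\theta'$ decreases toward its positive value at $v=1$, so $\theta'>0$ here too. Finally, $A$ becomes a double zero of $P$ as $v\to v_m$, so $\theta$ diverges.

**(B)** *The function $\Lambda=Q\theta'/Q'-\theta$ decreases strictly on $(0,1]$, starting from $+\infty$. Moreover $\Lambda(1)>4/3$, and $\Lambda(1)\to4/3$ as $q\to\infty$.*

Write $\Lambda=W/(pQ')$ with $W=p(Q\theta'-\theta Q')$. Equation (10) gives $W'=hQ<0$. Also $W(1)>0$, and $W\to\infty$ as $v\to0$ because $h$ is not integrable there. The denominator $pQ'$ is positive and increasing, which proves the monotonicity.

At $v=1$ we have $\theta=0$, $\Delta=q^4$ and $Q'=2q^2\partial_CQ$. By Eq. (9),

$$\Lambda(1)=\frac{Q}{\Delta\,\partial_CQ}>\frac43. \tag{11}$$

As $q\to\infty$, $C/s^2\to0$. The ratio of the largest to the smallest value of $Q$ in the integral of Eq. (9) then tends to one, so the bound is approached.

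*Results–* The thresholds can be written with the arithmetic–geometric mean $M$. Gauss's formula gives $Q=\pi/[2M(B,\sqrt{B^2-A^2})]=\pi/[2M(B+A,B-A)]$. Therefore

$$x_1\equiv\frac{\kappa}{Q(1)}=\frac2\pi M\Big(g,\sqrt{g^2+\epsilon^2/2}\Big),\qquad x_0\equiv\frac{\kappa}{Q(0)}=\frac2\pi M\Big(g,\sqrt{g^2+2\epsilon^2}\Big). \tag{12}$$

By (A), Eq. (8) has one root if $x_1<k<x_0$ and none otherwise.

Also by (A), on $u\ge0$ the function $\mathcal N$ decreases strictly until it reaches zero, and it is negative afterwards. On $u=-v<0$,

$$\frac{d\mathcal N}{dv}=\frac{Q'}{Q^2}\,(\Lambda-\kappa),\qquad \mathcal N(-1^+)=2+x_1 .$$

Property (B) now leaves two cases.

- If $\kappa\le\Lambda(1)$, then $\mathcal N$ decreases monotonically in $u$ from $2+x_1$ to zero. We set $x_*=x_1$.
- If $\kappa>\Lambda(1)$, then $\mathcal N$ first rises to a single maximum and then decreases to zero. The maximum lies at the unique root of $\Lambda(v)=\kappa$, and we call its value $2+x_*$.

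Counting the integer values of $\mathcal N$ proves our main result.

**Exact count.** *For every $g>0$ and $\epsilon>0$, the number of states of the square well is*

$$N=2+\lceil x_1\rceil+2\,\#(x_1,x_0)+2\,\#(x_1,x_*)+\delta. \tag{13}$$

*Here $\#(x,x')$ is the number of integers strictly between $x$ and $x'$. The term $\delta$ is zero if $x_*=x_1$, and otherwise it counts how many of $x_1,x_*$ are integers. The states are:*

- *one symmetric state for each node number $0\le n<2+x_1$;*
- *two symmetric states for each $n$ with $2+x_1<n<2+x_*$, and one at either end of this interval if it is nonempty and that end is an integer;*
- *one parity-broken mirror pair with $k+1$ nodes for each integer $x_1<k<x_0$.*

*No two symmetric states share a node number, at any depth, if and only if*

$$\epsilon\le\frac{4\sqrt2}{3}. \tag{14}$$

*In that range the last two terms of Eq. (13) vanish.*

Sufficiency of Eq. (14) follows from Eq. (11). For necessity, let $\kappa>4/3$. Then $x_*>x_1$ for all large $g$, while $x_1$ increases continuously to infinity with $g$. Just before $x_1$ reaches a large integer $k$, we have $x_1<k<x_*$. This gives two symmetric states with $k+2$ nodes.

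For small $\epsilon$, expanding Eq. (12) places the $k$th parity-broken window at

$$\Big(\frac{k\pi}2\Big)^2-\epsilon^2<g^2<\Big(\frac{k\pi}2\Big)^2-\frac{\epsilon^2}4, \tag{15}$$

up to $O(\epsilon^4)$. Inside the window $N=\nu+4$. Between its upper edge and unitarity $N=\nu+3$, and elsewhere $N=\nu+2$. At $\epsilon=0.1$ the first window is $1.5676<g<1.5700$, where there are five states rather than three.

The window also shows how the branches of Ref. [7] are connected. At its lower edge, the pair splits off the symmetric $(k+1)$-node branch. One soliton then moves outward and reaches infinity at the upper edge. It leaves behind the $k$-node polaron with flat tails, exactly where the $(k+2)$-node branch begins.

*Arbitrary impurity potential–* We now drop the square shape. The count of Ref. [7] survives as a lower bound.

**Lower bound.** *If $\mathcal U$ has $\nu$ bound states and $\epsilon$ is small enough, there is a symmetric state with $n$ nodes for each $n=0,\dots,\nu+1$.*

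Choose $b^2>1+\|\mathcal U\|_\infty/\epsilon^2$. Inside the potential, replace $\phi^2$ in the nonlinear coefficient by $\min(\phi^2,b^2)$. This prevents blow-up and creates no spurious states, since $|\phi|$ is convex wherever it exceeds $b$ and so cannot have a maximum there.

Integrate inward from the edge data (2), and write $(\phi,\phi')\propto(\cos\Theta,\sin\Theta)$ with initial angle in $(-\pi/2,\pi]$. The central angle $\Theta_0(u)$ is continuous on $[-1,\infty)$. The condition $\Theta_0=n\pi/2$ gives a symmetric state with $n$ nodes.

For $u>b$, convexity gives $\Theta_0<0$. The symmetry $\phi\to-\phi$ gives $\Theta_0(-1)=\Theta_0(1)+\pi$. As $\epsilon\to0$, $\Theta_0(1)$ tends to the angle of the linear zero-energy solution with edge data $(1,0)$. By Sturm's oscillation theorem, that angle exceeds $(\nu-1)\pi/2$. Hence $\Theta_0(-1)>(\nu+1)\pi/2$ for small $\epsilon$, and every required value is attained.

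Near unitarity we can say much more. Let $\mathcal U_*$ have a zero-energy resonance $f$ of parity $\sigma=\pm1$, normalized to $f=1$ for $y\ge1$. Let $\tilde a$ be its scattering length in the opposite parity channel, which is finite. Define

$$r_2=\int(f^2-1)\,dy,\qquad r_4=\int(f^4-1)\,dy,\qquad D=r_4+2\tilde a.$$

The length $-r_2$ is the usual effective range. An integral of $f^4$ also controls the unitary polaron in three dimensions [14].

Take $\mathcal U=\mathcal U_*+O(\epsilon)$ in the supremum norm. Its scattering length $a$ in the resonant channel then has $\eta=1/(\kappa a)$ bounded.

**States near unitarity.** *Suppose $D\neq0$. For small $\epsilon$, the states whose amplitude stays bounded as $\epsilon\to0$ are exactly the following.*

*(i) States of parity $\sigma$ with $u=u_\pm+O(\epsilon)$. The $+$ state always exists, and the $-$ state exists for $\eta>\kappa(r_4-r_2)+O(\kappa^2)$. Their energies are*

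$$E_\pm=E^{(0)}_\pm+\kappa E_0\Big(\frac{r_4}2u_\pm^4-r_2u_\pm^2\Big)+O(\kappa^2E_0). \tag{16}$$

*(ii) One state of parity $-\sigma$, for which we set $\alpha=0$, and a parity-broken pair with $u=\pm\alpha+O(\epsilon)$. The pair exists when*

$$\alpha^2=\frac{1}{D}\Big(\frac1{\kappa^2a}+r_2+2\tilde a\Big)+O(\kappa) \tag{17}$$

*lies in $(0,1)$. These states have $E/E_0=\frac43+\kappa(\tilde a-D\alpha^4/2)+O(\kappa^2)$.*

To prove this, split $\phi$ into parts of parity $\sigma$ and $-\sigma$. Denote their values and slopes at $y=1$ by $(\alpha,\alpha_1)$ and $(\beta,\beta_1)$. By Eq. (2), both slopes are $O(\kappa)$.

Let $F$ and $\tilde F$ be the zero-energy solutions of $\mathcal U$ with these parities, normalized by $F(1)=1$ and $\tilde F'(1)=1$. Inside the potential $F=f+O(\kappa)$. Also $F'(1)=1/(1-a)$ and $\tilde F(1)=1-\tilde a+O(\kappa)$.

The nonlinearity is $O(\kappa^2)$ on bounded functions. By the contraction principle, the interior solution is therefore a unique analytic function of $(\alpha,\beta_1)$, equal to $\alpha F+\beta_1\tilde F+O(\kappa^2)$. Green's identity gives

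$$\alpha_1=F'(1)\alpha+\kappa^2\!\int_{-1}^1\!F(\phi^3-\phi)\,dy,\qquad \beta=\tilde F(1)\beta_1-\kappa^2\!\int_{-1}^1\!\tilde F(\phi^3-\phi)\,dy.$$

Reflection and sign change show that $\alpha_1$ is odd in $\alpha$ and even in $\beta_1$, and that the reverse holds for $\beta$. With $J_n=\int_{-1}^1f^n\,dy=2+r_n$ for $n=2,4$, we obtain

$$\alpha_1=\alpha\big[-\kappa\eta-\kappa^2\eta^2+\kappa^2(J_4\alpha^2-J_2)+O(\kappa^3)\big],\qquad \beta=\beta_1\big[1-\tilde a+O(\kappa)\big]. \tag{18}$$

By analyticity, the remainders keep their order when differentiated with respect to $\alpha^2$. With $\tau=\sigma\phi(-\infty)=\pm1$, the two tails impose

$$\alpha_1+\beta_1=\kappa[1-(\alpha+\beta)^2],\qquad \alpha_1-\beta_1=\tau\kappa[1-(\alpha-\beta)^2]. \tag{19}$$

For $\tau=1$, subtraction gives $\beta_1=-2\kappa\alpha\beta$. With Eq. (18) this forces $\beta=\beta_1=0$, so $u=\alpha$ and

$$u^2-1-\eta u=\kappa u\,(\eta^2+J_2-J_4u^2)+O(\kappa^2).$$

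There are two bounded roots, both simple:

$$u=u_\pm+\kappa\,\frac{u_\pm^2\,(\eta^2+J_2-J_4u_\pm^2)}{1+u_\pm^2}+O(\kappa^2).$$

The requirement $u>-1$ gives the threshold in (i). Substituting into Eq. (3) and using $\eta u_\pm=u_\pm^2-1$ gives Eq. (16).

For $\tau=-1$, Eq. (19) becomes $\beta_1=\kappa(1-\alpha^2-\beta^2)$ and $\alpha_1=-2\kappa\alpha\beta$. The first relation fixes $\beta=\kappa(1-\alpha^2)[1-\tilde a+O(\kappa)]$ as an even function of $\alpha$. The second then reads

$$\alpha\big[D\alpha^2-r_2-2\tilde a-\eta/\kappa-\eta^2+O(\kappa)\big]=0.$$

One root is $\alpha=0$. Since $D\ne0$, the bracket is strictly monotone in $\alpha^2$ and has at most one bounded zero. Such a zero requires $\eta=O(\kappa)$ and is given by Eq. (17). The conditions $u=\beta+\alpha>-1$ and $u_L=\beta-\alpha>-1$ reduce to $|\alpha|<1$. Equation (3) gives the stated energy, which completes the proof.

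Equation (16) moves the repulsive-to-attractive crossover, $E_+=0$, from unitarity to $\eta=\kappa(r_4/2-r_2)+O(\kappa^2)$.

As a check, a square well at $g=k\pi/2$ with $k\ge1$ has $r_2=-1$, $r_4=-5/4$ and $\tilde a=1$. Near this depth $1/a\simeq[g^2-(k\pi/2)^2]/2$. Equation (17) then reproduces the window (15), which was derived independently.

*Decay of the excited branches–* Let $\mathcal U_*$ have $\nu\ge1$ bound states $\chi_j$, real and normalized, with energies $-k_j^2$. Let $e_j$ be the real scattering solution at energy $+k_j^2$ that has the parity of $\chi_j$ and unit amplitude outside the potential. Define

$$I_j=\int_{-1}^1(f^2-1)\,\chi_je_j\,dy.$$

**Instability rate.** *Take any of the states above with $u$ bounded away from zero. For each $j$ with $I_j\ne0$ and small $\epsilon$, there is a Bogoliubov mode of frequency $k_j^2+O(\epsilon)$ whose amplitude grows, in physical units, at the rate*

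$$\Gamma_j=\mu\,\epsilon^2u^4\,\frac{I_j^2}{2k_j}\,[1+O(\epsilon)]. \tag{20}$$

*On the polaron branch $u_+$, if all $I_j\neq0$, these modes and their conjugate partners are the only unstable ones.*

Physically, two condensate atoms collide near the impurity. One drops into the bound state, and the other carries off the binding energy. The main difficulty in the proof is that the Bogoliubov coupling does not decay at infinity.

Let $H=-\partial_y^2+\mathcal U$. The perturbation $X_1e^{-i\omega t}+X_2^*e^{i\omega^*t}$ obeys

$$\mathcal LX=\omega\hat\sigma_zX,\qquad \mathcal L=H+\epsilon^2(2\phi^2-1)+\epsilon^2\phi^2\hat\sigma_x,$$

where $\hat\sigma_{x,z}$ are Pauli matrices. Put $\omega=\Omega\cos\vartheta$ and $\epsilon^2=\Omega\sin\vartheta$. A constant rotation removes the coupling at infinity and leaves

$$(H+\epsilon^2-\Omega\hat\sigma_z+V)X=0,\qquad V=\epsilon^2(\phi^2-1)(2+\cos\vartheta\,\hat\sigma_x-\sin\vartheta\,\hat\sigma_z).$$

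Equation (2) gives $\int|\phi^2-1|\,dy=O(1/\epsilon)$, so $\|V\|_{L^1}=O(\epsilon)$.

Let $\chi$ and $-k^2$ be the bound state and energy of $H$ that lie within $O(\epsilon)$ of $\chi_j$ and $-k_j^2$. Restrict $\Omega$ to the half disc $|\Omega-k^2|\le c\epsilon^2$, $\mathrm{Im}\,\Omega\ge0$, with $c$ a large constant.

Define $G=\mathrm{diag}(G_1,G_2)$. Here $G_1=(H+\epsilon^2-\Omega)^{-1}$, taken with outgoing boundary conditions on the real axis. The operator $G_2$ is $(H+\epsilon^2+\Omega)^{-1}$ with the pole due to $\chi$ removed. Both energies stay away from the threshold of $H$, so both kernels are uniformly bounded and continuous in $\Omega$.

Thus $GV$ has norm $O(\epsilon)$ on bounded functions. With $\hat\chi=(0,\chi)$, the nonzero function $X=(1+GV)^{-1}\hat\chi$ solves the mode equation exactly when

$$\Omega=k^2-\epsilon^2-\Sigma(\Omega),\qquad \Sigma=\langle\hat\chi,VX\rangle=\langle\hat\chi,V\hat\chi\rangle-\langle\hat\chi,VGV\hat\chi\rangle+O(\epsilon^5). \tag{21}$$

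The error bound uses $\|V\hat\chi\|_{L^1}=O(\epsilon^2)$. In particular $\Sigma=O(\epsilon^2)$, with a constant independent of $c$.

On the half disc, $\mathrm{Im}\,\vartheta=O(\epsilon^4)$ and $\mathrm{Im}\,G_2=O(\epsilon^2)$. The first term of $\Sigma$ and the $G_2$ part of the second term therefore have imaginary parts $O(\epsilon^6)$.

In the $G_1$ part we use $\phi=uf+O(\epsilon(1+|y|))$. We also replace $G_1$ by the outgoing Green function of $\mathcal U_*$ at energy $k_j^2$, with error $O(\epsilon(1+|y|+|y'|))$. Both errors are integrable against the exponentially decaying $\chi$.

In the parity sector of $\chi_j$, the imaginary part of that Green function is $e_j(y)e_j(y')/(2k_j)$. Since $\int\chi_je_j\,dy=0$,

$$-\mathrm{Im}\,\Sigma=\frac{\epsilon^4}{2k_j}\Big[\int(u^2f^2-1)\chi_je_j\,dy\Big]^2+O(\epsilon^5)=\frac{\epsilon^4u^4I_j^2}{2k_j}+O(\epsilon^5)>0.$$

The map $\Omega\mapsto k^2-\epsilon^2-\Sigma(\Omega)$ therefore sends the half disc continuously into itself. Brouwer's theorem gives a fixed point. It has $\mathrm{Im}\,\Omega>0$, so $X$ is square integrable. Using $\omega=\sqrt{\Omega^2-\epsilon^4}$ and $\mu=\epsilon^2/(2mr_c^2)$ gives Eq. (20).

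It remains to exclude other unstable modes of the polaron, using a standard index bound [12,13]. The operator $\mathcal L$ is unitarily equivalent to $L_-\oplus L_+$, where $L_-=H+\epsilon^2(\phi^2-1)$ and $L_+=L_-+2\epsilon^2\phi^2$. The polaron is a bounded solution of $L_-\phi=0$ and, like $f$, has $\nu$ nodes. By Sturm's theorem $L_-$ has $\nu$ negative eigenvalues, so $\mathcal L$ has at most $2\nu$.

For two modes with $\mathrm{Im}\,\omega,\mathrm{Im}\,\omega'>0$, the relation $(\omega-\omega'^*)\langle X',\hat\sigma_zX\rangle=0$ implies $\langle X',\mathcal LX\rangle=0$. The quadratic form of $\mathcal L$ therefore vanishes on the span of the unstable modes.

If this span had dimension above $2\nu$, it would contain a nonzero vector orthogonal to the negative eigenspace. That vector would satisfy $\mathcal LX=0$, which is impossible because $\hat\sigma_z\mathcal L$ is injective on the span. The $2\nu$ distinct eigenvalues $\omega_j$ and $-\omega_j^*$ thus exhaust the unstable modes.

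For the square well at $g=\nu\pi/2$ the overlap can be evaluated. Put $p_\pm=\sqrt{g^2\pm k_j^2}$. Inside the well,

$$1-f^2=\sin^2[g(1-y)],\qquad\chi_j\propto\cos(p_-y-j\pi/2),\qquad e_j\propto\cos(p_+y-j\pi/2),$$

with $p_-=j\pi/2+\arctan(k_j/p_-)$ and $j=0,\dots,\nu-1$. We use

$$\int_{-1}^1\sin^2[g(1-y)]\cos(\gamma y)\,dy=\frac{4g^2\sin\gamma}{\gamma(4g^2-\gamma^2)}$$

at $\gamma_\pm=p_+\pm p_-$, for which $\gamma_+^2+\gamma_-^2=4g^2$ and $\gamma_+\gamma_-=2k_j^2$. The result is

$$I_j=\frac{g^2}{k_j^4}\,(\chi_je_j)'(1)\ \propto\ \sin\Psi_j,\qquad \Psi_j=p_+-\frac{j\pi}2+\arctan\frac{k_j}{p_+}. \tag{22}$$

For the shallowest level, $j=\nu-1$, we have $\Psi_j=\pi/2+(p_+-g)+\arctan(k_j/p_+)$. Now $0<p_+-g<g-p_-$, and the quantization condition reads $g-p_-+\arctan(k_j/p_-)=\pi/2$. Hence $\pi/2<\Psi_j<\pi$, and $I_{\nu-1}\neq0$.

Every excited square-well polaron near unitarity is therefore unstable at small $\epsilon$, on both the repulsive and the attractive side. At the first odd resonance, $p_-=(\pi/2)\cos p_-\approx0.934$, and the only growth rate is $\Gamma\approx0.05\,\mu\epsilon^2u_+^4$. This rate is small compared with $\mu$, and it falls further as the polaron becomes more repulsive.

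*Conclusion and outlook–* We have classified the stationary states of a square-well impurity at all depths and ranges. The classification includes parity-broken and folded branches that are absent from the count in Ref. [7]. For general even potentials, the lengths $r_2$, $r_4$ and $\tilde a$ fix the first range corrections and the parity-broken window. The excited polarons are unstable at a rate whose dependence on the scattering length is universal.

For a general potential we have not counted the deep states, whose amplitude diverges as $\epsilon\to0$. On the soliton-like branches we have not excluded instabilities faster than Eq. (20). The nonlinear outcome of the instability, and the effects of quantum fluctuations and impurity recoil, remain to be determined.
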